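\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Short certificates for regions]{Short certificates for the regions in deformations of Weyl arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hetyei labeled the regions of a deformed graphical arrangement by weighted digraphs with no cycle of nonnegative weight. We study how long the excluded cycles need to be. We treat faces as well as regions, and all crystallographic root systems, where cycles become vanishing sums of roots. For a class containing the extended Catalan, Shi and Linial arrangements, sums of at most five roots suffice in every type and rank, and five is best possible. We compute the exact length for all truncated affine arrangements of type $A$, and for those with nonnegative parameters in every type. Among the deformations given by a single set of constants, length four suffices in type $A$ exactly for the multiples of Bernardi's transitive sets. We also give a finite criterion for the existence of any bound independent of the rank.
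\end{abstract}
\maketitle

\section*{Introduction}

To describe the regions of a hyperplane arrangement by inequalities, one chooses a side of each hyperplane and decides which choices are consistent. For several classical arrangements every inconsistency is visible on a few coordinates. Scott and Suppes~\cite{SS} characterized semiorders by two excluded posets on four elements. Shi~\cite{Shi} recognized his sign types on subsystems of rank two. Postnikov and Stanley~\cite[Theorem 8.6]{PS} showed that the tournaments labeling the regions of the Linial arrangement are those with no ascending cycle of length three or four.

Hetyei~\cite[Theorem 2.5]{He}, extending an approach of Hopkins and Perkinson~\cite{HP}, gave a criterion for every deformation of a graphical arrangement: a choice of sides is consistent exactly when its weighted digraph has no cycle of nonnegative weight. These digraphs have since been used for faces too~\cite{CFLW}. For the truncated affine arrangement $x_i-x_j=1-a,\ldots,b-1$ he proved that cycles of length at most four suffice if $a,b\geq0$, and that triangles suffice if moreover $|a-b|\leq1$. For $(a,b)=(-1,4)$ he found an indispensable cycle of length five, and he left the general case of a negative parameter open~\cite[Section 5]{He}.

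Recently Oh~\cite[Theorem 3.8]{Oh} proved that relations among at most four roots describe the regions of the Linial arrangement of any root system. He asked which other deformations admit a bound independent of the rank, and what the least bound is~\cite[Question 6.2]{Oh}.

The purpose of this paper is to sharpen Hetyei's criterion to its optimal length, for all root systems and for faces of all dimensions. Write $\kappa$ for the least number such that every inconsistent choice is refuted by a vanishing sum of at most $\kappa$ roots. Our main result, Theorem~\ref{thm:five}, states that $\kappa\leq5$ for a large class of deformations, which we call \emph{polarized}. For the hyperplanes $(\alpha,x)=1-a,\ldots,b-1$, where $\alpha$ runs over the positive roots and $a,b\geq0$, the exact values are as follows.
\[
\begin{array}{l|ccc}
 & |a-b|\leq1 & |a-b|=2 & |a-b|\geq3\\ \hline
A_n\ (n\geq3),\ C_n\ (n\geq2) & 3&4&4\\
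B_n\ (n\geq3),\ D_n\ (n\geq4) &3&4&5\\
E_6,\ E_7,\ E_8,\ F_4,\ G_2 &3&4&5
\end{array}
\]
In particular, the bound four of Hetyei and of Oh does not extend to the common generalization of their settings.

We proceed in the following order. Section~\ref{sec:label} states the labeling in terms of roots. Section~\ref{sec:orient} contains the key fact on vanishing sums of roots, and Section~\ref{sec:pol} derives the bound five from it. In Section~\ref{sec:trunc} we prove the table above and settle the range left open in~\cite{He}: if $a<0$ and $a+b\geq3$, then on $n$ vertices even the cycles of length $n$ must be tested. The last two sections concern the hyperplanes $(\alpha,x)=s$ with $s$ in an arbitrary finite set $S\subset\R$. In Section~\ref{sec:trans} we prove that $\kappa\leq4$ holds throughout type $A$ if and only if $S$ is a multiple of a transitive set in the sense of Bernardi~\cite{Be}. In Section~\ref{sec:bounded} we characterize the sets $S$ for which $\kappa$ is bounded over all root systems.

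This last characterization is a finite test rather than a closed list. We do not compute the exact value of $\kappa$ for every $S$, nor for $a<0$ and $a+b\geq3$ outside type $A$. Our exact values count roots, as Hetyei's do; Remark~\ref{rem:Oh} compares this with Oh's measure.

\section{Preliminaries}

\subsection{Root systems and linear inequalities}
Throughout, $\Phi$ is an irreducible reduced crystallographic root system of rank at least two, spanning a Euclidean space $V$; see~\cite{Bo}. A root $\alpha$ is positive if $\ell(\alpha)>0$, where $\ell$ is a generic linear form. All positive systems are equivalent under the Weyl group, so we may choose $\ell$ freely. If $\alpha,\gamma\in\Phi$ and $(\alpha,\gamma)<0$, then $\alpha+\gamma$ is a root or zero. In the simply laced case we normalize $(\alpha,\alpha)=2$. Then $(\alpha,\gamma)\in\{0,\pm1\}$ unless $\gamma=\pm\alpha$, and $\alpha+\gamma$ is a root exactly when $(\alpha,\gamma)=-1$. A \emph{parabolic subsystem} is the intersection of $\Phi$ with a subspace.

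We quote two classical results, from~\cite[Section 7.8]{Sch} and~\cite[Chapter 13]{Ca} respectively.

\begin{lemma}[Motzkin]\label{lem:Motzkin}
A finite system of inequalities $(v_i,x)\geq w_i$, some of which are required to be strict, has no solution if and only if there are $y_i\geq0$ with $\sum y_iv_i=0$ such that either $\sum y_iw_i>0$, or $\sum y_iw_i=0$ and $y_i>0$ for some strict inequality.
\end{lemma}

\begin{lemma}[Folding]\label{lem:fold}
If $\Phi$ has type $C_n$, $B_n$, $F_4$ or $G_2$, let $\widetilde\Phi$ have type $A_{2n-1}$, $D_{n+1}$, $E_6$ or $D_4$ respectively. There is a diagram automorphism $\tau$ of $\widetilde\Phi$ such that the average $\pi$ of the powers of $\tau$, an orthogonal projection, maps $\widetilde\Phi$ onto a copy of $\Phi$ and maps positive roots to positive roots.
\end{lemma}

\subsection{Deformations of a Weyl arrangement}
A \emph{deformation} $\mathcal A$ is given by finite sets $S_\alpha\subset\R$, $\alpha\in\Phi$, with $S_{-\alpha}=-S_\alpha$. Its hyperplanes are
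\[
(\alpha,x)=s,\qquad \alpha\in\Phi,\ s\in S_\alpha .
\]
It is \emph{integral} if every $S_\alpha$ consists of integers. If $S_\alpha$ is the same nonempty set $S$ for all positive roots, we call the deformation \emph{uniform} and denote it by $\mathcal A(\Phi,S)$. Replacing $S$ by $cS$, where $c\neq0$, only rescales this arrangement.

For integers $a,b$ with $a+b\geq2$, the \emph{truncated affine arrangement} $\mathcal A^{a,b}_\Phi$ is the uniform deformation with $S=\{1-a,\ldots,b-1\}$. After negating $S$ if necessary, we may assume $a\leq b$. The extended Catalan, Shi and Linial arrangements are the cases $b=a$, $b=a+1$ and $a=0$.

\section{Labeling faces in deformations of Weyl arrangements}\label{sec:label}

The \emph{cells} of $S_\alpha$ are its points and the open intervals forming its complement in $\R$.

\begin{definition}
A \emph{position} $C$ assigns to each root $\alpha$ a cell $C_\alpha$ of $S_\alpha$, so that $C_{-\alpha}=-C_\alpha$. It is \emph{open} if all its cells are open. The \emph{weight} of $\alpha$ is $w(\alpha)=\inf C_\alpha\in S_\alpha\cup\{-\infty\}$. We set
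\[
F(C)=\{x\in V: (\alpha,x)\in C_\alpha\text{ for all }\alpha\in\Phi\}.
\]
A \emph{relation} of length $k\geq1$ is a list of roots $\alpha_1,\ldots,\alpha_k$, repetitions allowed, with sum zero. It is \emph{minimal} if no proper nonempty sublist has sum zero. It is \emph{ascending} if $C_{\alpha_1}+\cdots+C_{\alpha_k}\subseteq(0,\infty)$. Equivalently, its total weight $W=\sum_i w(\alpha_i)$ is positive, or $W=0$ and some $C_{\alpha_i}$ is open.
\end{definition}

The nonempty sets $F(C)$ are the faces of $\mathcal A$, and those with $C$ open are the regions. An ascending relation has length at least three.

In type $A_{n-1}$, draw an arc $i\to j$ of weight $w(e_i-e_j)$ whenever this weight is finite. Open positions then become Hetyei's valid weighted digraphs, and minimal ascending relations become his $m$-ascending cycles. His Theorems 2.5 and 2.10 take the following form.

\begin{proposition}\label{prop:label}
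The set $F(C)$ is nonempty if and only if $C$ has no ascending relation. In that case it is bounded if and only if the roots of finite weight positively span $V$.
\end{proposition}
\begin{proof}
If $x\in F(C)$, then $0=\sum_i(\alpha_i,x)\in\sum_i C_{\alpha_i}$ for every relation, so none is ascending. The set $F(C)$ is defined by the inequalities $(\alpha,x)\geq w(\alpha)$ for the roots of finite weight, strict when $C_\alpha$ is open. If it is empty, Lemma~\ref{lem:Motzkin} gives a vector in the rational cone $\{y\geq0:\sum y_\alpha\alpha=0\}$. Write it as a positive combination of integer vectors of this cone. These are relations, and one of them is ascending. Finally, a nonempty $F(C)$ is bounded exactly when no $v\neq0$ satisfies $(\alpha,v)\geq0$ for all roots of finite weight.
\end{proof}

\begin{definition}
The \emph{certificate length} $\kappa(\mathcal A)$ is the least $k$ such that every position with $F(C)=\emptyset$ has an ascending relation of length at most $k$. For a uniform deformation we write $\kappa(\Phi,S)$.
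\end{definition}

All our lower bounds are witnessed by open positions. Hence every result below remains true if one considers regions only. The next two lemmas are the source of these bounds.

\begin{lemma}\label{lem:par}
If $\Psi$ is an irreducible parabolic subsystem of $\Phi$, then $\kappa(\Psi,S)\leq\kappa(\Phi,S)$.
\end{lemma}
\begin{proof}
Choose $v\in V$ orthogonal to the roots of $\Psi$ and to no others. Extend a position on $\Psi$ by choosing the rightmost cell whenever $(\alpha,v)>0$. The roots with $(\alpha,v)<0$ get weight $-\infty$, so every ascending relation lies in $\Psi$.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $x\in V$, and let $T$ consist of one root from each pair $\pm\alpha$ with $(\alpha,x)\in S_\alpha$. There is an open position whose ascending relations are exactly the relations with all terms in $T$.
\end{lemma}
\begin{proof}
For $\alpha\in T$ take the open cell with left endpoint $(\alpha,x)$. For $\alpha\notin\pm T$ take the cell containing $(\alpha,x)$. Then $w(\alpha)\leq(\alpha,x)$ for all roots, with equality exactly on $T$.
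\end{proof}

In type $A$ it is convenient to apply this lemma through a graph. Let $H$ be the additive group generated by $S$. A point $(y,\lambda)$ of $H\times\R$ has \emph{height} $y$. We write $(y,\lambda)\succ(y',\lambda')$ if $\lambda>\lambda'$, or if $\lambda=\lambda'$ and $y>y'$.

\begin{definition}
The graph $G_S$ has vertex set $H\times\R$, and vertices $(y,\lambda)\succ(y',\lambda')$ are adjacent if $y-y'\in S$. A \emph{hole} is a chordless cycle.
\end{definition}

Any $n$ vertices of $G_S$ may be used to index the coordinates in type $A_{n-1}$, the root $e_p-e_{p'}$ being positive if $p\succ p'$. Their heights define a point $x$, and the hyperplanes through $x$ correspond to the edges. Directing the edges of a hole cyclically in Lemma~\ref{lem:tight} gives the following.

\begin{corollary}\label{cor:hole}
If $G_S$ has a hole of length $n$, then $\kappa(A_{n-1},S)\geq n$.
\end{corollary}

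For a relation and a set $I\subseteq\{1,\ldots,k\}$ put $\alpha_I=\sum_{i\in I}\alpha_i$ and $w_I=\sum_{i\in I}w(\alpha_i)$. We call $I$ a \emph{diagonal} if $2\leq|I|\leq k-2$ and $\alpha_I$ is a root. The complement $I^c$ of a diagonal is a diagonal. Our upper bounds start from the following extension of~\cite[Lemma 5.3]{He}.

\begin{lemma}\label{lem:diag}
A shortest ascending relation of a position is minimal. For each of its diagonals $I$, the cell $C_{\alpha_I}$ is open and contains the interval $[w_I-W,w_I]$.
\end{lemma}
\begin{proof}
Put $C_I=\sum_{i\in I}C_{\alpha_i}$, so that $C_I+C_{I^c}\subseteq(0,\infty)$. If $\alpha_I=0$ for a proper nonempty $I$, then $I$ and $I^c$ are shorter relations. Both $C_I$ and $C_{I^c}$ then contain a nonpositive number, which is impossible.

Let $I$ be a diagonal. The terms in $I$ together with $-\alpha_I$ form a shorter relation, so there are $c\in C_I$ and $y\in C_{\alpha_I}$ with $y\geq c\geq w_I$. Similarly there are $c'\in C_{I^c}$ and $y'\in C_{\alpha_I}$ with $y'\leq-c'\leq w_I-W$. Since $c+c'>0$, we have $y'<y$. Thus $C_{\alpha_I}$ is not a point, and it contains $[y',y]$.
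\end{proof}

\section{Orienting the diagonals of a minimal relation}\label{sec:orient}

This section involves only the root system. The second rule below is modeled on the forcing rule for transitive orientations of graphs~\cite{Ga}.

\begin{definition}
An \emph{orientation} of a minimal relation is a function $\sigma$ from the set of roots $\{\alpha_I: I\text{ is a diagonal}\}$ to $\{+,-\}$ such that
\begin{itemize}
\item[(O1)] $\sigma(-\gamma)=-\sigma(\gamma)$;
\item[(O2)] $\sigma(\alpha_I)=\sigma(\alpha_J)$ whenever $I\subset J$ are diagonals and $|J\setminus I|=1$.
\end{itemize}
\end{definition}

We first record how to pass to a simply laced system. The proof uses the familiar device of ordering roots so that their partial sums are roots; see for instance~\cite{GP}.

\begin{lemma}\label{lem:lift}
In the setting of Lemma~\ref{lem:fold}, every minimal relation in $\Phi$ is the termwise image under $\pi$ of a minimal relation in $\widetilde\Phi$.
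\end{lemma}
\begin{proof}
Lift $\alpha_1$ arbitrarily. Suppose that the terms in $I$ have been lifted, that their lifts add up to a root $\rho$, and that $|I|\leq k-2$. Since $(\alpha_I,\alpha_{I^c})<0$, some $j\notin I$ satisfies $(\rho,\alpha_j)=(\alpha_I,\alpha_j)<0$. As $\alpha_j$ is the average of a $\tau$-orbit of its lifts, some lift $\widetilde\alpha_j$ has $(\rho,\widetilde\alpha_j)<0$. By minimality $\rho+\widetilde\alpha_j$ has nonzero image, so it is a root, and we may continue. When one term remains, lift it to $-\rho$. The resulting relation is minimal because its image is.
\end{proof}

\begin{theorem}\label{thm:orient}
Suppose that a minimal relation of length $k\geq4$ has an orientation $\sigma$. Then $k\leq5$, and $k=4$ in types $A$ and $C$. Moreover, with $t=k-2$, the terms may be listed as $\beta,\gamma_1,\ldots,\gamma_t,\delta$ so that
\begin{equation}\label{eq:cube}
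\beta+\gamma_J\in\Phi\quad\text{and}\quad\sigma(\beta+\gamma_J)=+
\qquad\text{for }\emptyset\neq J\subsetneq\{1,\ldots,t\},
\end{equation}
where $\gamma_J=\sum_{i\in J}\gamma_i$.
\end{theorem}
\begin{proof}
If $\Phi$ is not simply laced, lift the relation by Lemma~\ref{lem:lift}. Then $\sigma\circ\pi$ is an orientation of the lift, and the conclusions descend to $\Phi$. So assume that $\Phi$ is simply laced.

Let $\Gamma$ be the graph on $\{1,\ldots,k\}$ in which $i$ and $j$ are adjacent if $(\alpha_i,\alpha_j)=-1$. By minimality all these inner products are at least $-1$. Also $\Gamma$ has no triangle, since the roots of a triangle add up to zero. For each $i$ we have
\begin{equation}\label{eq:row}
\sum_{j\neq i}(\alpha_i,\alpha_j)=-2 .
\end{equation}

\smallskip\noindent\textbf{Case 1:} $k=4$. The summands in \eqref{eq:row} are $-1,-1,0$, so $\Gamma$ is a $4$-cycle. Its edges are diagonals, and opposite edges have opposite signs by (O1). Hence two adjacent edges have sign $+$. Let $\beta$ be the term they share, and let $\gamma_1,\gamma_2$ be their other terms.

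\smallskip\noindent\textbf{Case 2:} $k=5$. The summands in \eqref{eq:row} are either $-1,-1,0,0$ or $-1,-1,-1,1$. If the first pattern holds for every $i$, then $\Gamma$ is a pentagon, say $1,2,3,4,5$, and nonadjacent terms are orthogonal. By (O2) the diagonals
\[
\{1,2\},\ \{1,2,3\},\ \{2,3\},\ \{2,3,4\},\ \{3,4\},\ \{3,4,5\}
\]
have the same sign. The first and the last are complementary, contradicting (O1).

So there are terms $\beta,\delta$ with $(\beta,\delta)=1$, and both are adjacent to the other three terms $\gamma_1,\gamma_2,\gamma_3$. As there is no triangle, each $\gamma_i$ has only these two neighbors. Hence the $\gamma_i$ are pairwise orthogonal. The six vectors in \eqref{eq:cube} are therefore roots, and by (O2) they have the same sign. Their negatives are the vectors $\delta+\gamma_J$. After exchanging $\beta$ and $\delta$ if necessary, we obtain \eqref{eq:cube}, and in particular
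\begin{equation}\label{eq:differ}
\sigma(\beta+\gamma_i)\neq\sigma(\delta+\gamma_i)\qquad\text{for }i=1,2,3.
\end{equation}
This case cannot occur in type $A$. There, if $\beta=e_p-e_q$, each $\gamma_i$ contains $-e_p$ or $e_q$, so two of them have a positive inner product.

\smallskip\noindent\textbf{Case 3:} $k\geq6$. By \eqref{eq:row} there is an edge of $\Gamma$, with terms $\mu$ and $\nu$, say. Replacing these by the single root $\mu+\nu$ gives a minimal relation of length $k-1$. Its diagonals correspond to diagonals of the original relation, and we claim that $\sigma$ restricts to an orientation. Only a step from $\alpha_I$ to $\alpha_I+\mu+\nu$ needs to be checked. Here $(\alpha_I,\mu+\nu)=-1$, so by minimality one of $\alpha_I+\mu$ and $\alpha_I+\nu$ is a root, and (O2) applies twice. By repeating this reduction, it suffices to exclude $k=6$.

Let $k=6$, and list the shortened relation as $\beta,\gamma_1,\gamma_2,\gamma_3,\delta$ according to Case 2. We apply (O2) in the relation of length six, and contradict \eqref{eq:differ} in every event.

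If $\mu+\nu$ is the term $\gamma_i$, then $\sigma(\beta+\gamma_i)=\sigma(\mu+\nu)=\sigma(\delta+\gamma_i)$.

Otherwise, replacing $\sigma$ by $-\sigma$ if necessary, we may assume $\mu+\nu=\beta$. Since $(\beta,\delta)=1$, we may also assume $(\nu,\delta)\leq0$. If $(\nu,\delta)=-1$, then $(\mu,\delta)=2$. Thus $\mu=\delta$ as vectors, and
\[
\sigma(\beta+\gamma_1)=\sigma(\mu+\gamma_1)=\sigma(\delta+\gamma_1).
\]
If $(\nu,\delta)=0$, then \eqref{eq:row} for $\nu$ gives an $i$ with $(\nu,\gamma_i)=-1$. Both $\nu+\gamma_i$ and $\nu+\gamma_i+\delta$ are roots, and
\[
\sigma(\beta+\gamma_i)=\sigma(\nu+\gamma_i)=\sigma(\nu+\gamma_i+\delta)=\sigma(\delta+\gamma_i).\qedhere
\]
\end{proof}

\section{Polarized deformations}\label{sec:pol}

In an integral deformation we call a pair $(\alpha;j)\in\Phi\times\Z$ \emph{missing} if $j\notin S_\alpha$.

\begin{definition}
An integral deformation is \emph{polarized} if its missing pairs can be given signs so that
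\begin{itemize}
\item[(P1)] $(\alpha;j)$ and $(-\alpha;-j)$ have opposite signs;
\item[(P2)] $(\alpha;j)$ and $(\alpha;j+1)$ have the same sign if both are missing;
\item[(P3)] if $(\alpha;j)$ and $(\gamma;l)$ have the same sign and $\alpha+\gamma\in\Phi$, then $(\alpha+\gamma;j+l)$ is missing.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:five}
The faces of a polarized deformation are in bijection with the positions that have no ascending relation of length at most five, and the regions correspond to the open positions among these. In types $A$ and $C$, five may be replaced by four.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:label} and Theorem~\ref{thm:orient}, it suffices to orient a shortest ascending relation of a position. Let $\gamma=\alpha_I$ for a diagonal $I$. By Lemma~\ref{lem:diag}, the cell $C_\gamma$ is open and contains the integer $w_I$. By (P2), the missing pairs $(\gamma;j)$ with $j\in C_\gamma\cap\Z$ have a common sign, which we call $\sigma(\gamma)$. Then (O1) follows from (P1).

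Suppose that (O2) fails for $I$ and $J=I\cup\{i\}$. Then $(\alpha_J;w_J)$ and $(-\alpha_I;-w_I)$ have the same sign, so $(\alpha_i;w(\alpha_i))$ is missing by (P3). But a finite weight $w(\alpha_i)$ belongs to $S_{\alpha_i}$, a contradiction.
\end{proof}

Five roots with sum zero span a space of dimension at most four. We obtain an analogue of Shi's rank two test.

\begin{corollary}
A position of a polarized deformation describes a face if and only if its restriction to every parabolic subsystem of rank at most four does.
\end{corollary}

\begin{example}\label{ex:contig}
Let $m:\Phi\to\Z$ satisfy $m(\alpha)+m(-\alpha)\geq2$, and $m(\alpha+\gamma)\leq m(\alpha)+m(\gamma)$ whenever $\alpha+\gamma\in\Phi$. Set
\[
S_\alpha=\{j\in\Z:-m(-\alpha)<j<m(\alpha)\}.
\]
Give $(\alpha;j)$ the sign $+$ if $j\geq m(\alpha)$, and the sign $-$ if $j\leq-m(-\alpha)$. Conditions (P1)--(P3) are immediate. For the regions of these deformations in type $A$, Theorem~\ref{thm:five} is~\cite[Theorem 5.4]{He}.
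\end{example}

The sets $S_\alpha$ need not be intervals. Following Bernardi~\cite{Be}, call a finite set $S\subset\Z$ \emph{transitive} if all integers $s,s'\notin S$ satisfy
\begin{itemize}
\item[(T1)] if $ss'>0$, then $s+s'\notin S$;
\item[(T2)] if $s>0\geq s'$, then $s-s'\notin S$ and $s'-s\notin S$.
\end{itemize}
For instance, the set $\{-1,1\}$, which defines the semiorder arrangement, is transitive.

\begin{proposition}\label{prop:trans}
If $S$ is nonempty and transitive, then $\mathcal A(\Phi,S)$ is polarized.
\end{proposition}
\begin{proof}
Give a missing pair $(\alpha;j)$ the sign of $j$ if $j\neq0$, and the sign of $-\alpha$ if $j=0$. Then (P1) holds. Condition (P2) could fail only if $0,1\notin S$, but then (T1) and (T2) would force $S=\emptyset$.

In (P3) we may assume that both signs are $+$. A pair $(\alpha;j)$ has this sign if either $\alpha>0$, $j>0$ and $j\notin S$, or $\alpha<0$, $j\geq0$ and $-j\notin S$. If the roots $\alpha$ and $\gamma$ have opposite signs, (T2) gives $\pm(j+l)\notin S$. If they have the same sign, so does $\alpha+\gamma$. The claim is then trivial for $jl=0$ and follows from (T1) otherwise.
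\end{proof}

\section{Truncated affine arrangements}\label{sec:trunc}

Put $c(A_2)=3$. Put $c(\Phi)=4$ for the other systems of type $A$ and for type $C$, including $B_2=C_2$. In all remaining cases put $c(\Phi)=5$.

\begin{theorem}\label{thm:trunc}
If $0\leq a\leq b$ and $a+b\geq2$, then
\[
\kappa(\mathcal A^{a,b}_\Phi)=\min\bigl(c(\Phi),\ \max(3,\,b-a+2)\bigr).
\]
\end{theorem}
\begin{proof}
Let $m(\alpha)=b$ for positive roots and $m(\alpha)=a$ for negative roots. A root $\alpha+\gamma$ has the same sign as $\alpha$ or as $\gamma$, so Example~\ref{ex:contig} applies. Minimal relations in $A_{n-1}$ are directed cycles and have length at most $n$. Together with Theorem~\ref{thm:five} this gives $\kappa\leq c(\Phi)$.

Consider a shortest ascending relation of length $t+2\geq4$. Orient it as in the proof of Theorem~\ref{thm:five} and list it as in \eqref{eq:cube}. We show that $t\leq b-a$. For $J\subseteq K=\{1,\ldots,t\}$ define the integer
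\[
g(J)=w(\beta)+\sum_{i\in J}w(\gamma_i)-W .
\]
By Lemma~\ref{lem:diag} and \eqref{eq:cube},
\[
g(J)\geq m(\beta+\gamma_J)\geq a\qquad\text{for }\emptyset\neq J\subsetneq K.
\]
On the other hand, $g(\emptyset)\leq w(\beta)\in S_\beta$ and $g(K)=-w(\delta)\in S_{\beta+\gamma_K}$, so
\[
g(J)<m(\beta+\gamma_J)\leq b\qquad\text{for }J=\emptyset\text{ and }J=K.
\]
Suppose that $w(\gamma_i)=0$. Comparing $\emptyset$ with $\{i\}$ gives $m(\beta+\gamma_i)<m(\beta)$. Thus $\beta$ is positive and $\beta+\gamma_i$ is negative, so $\gamma_i$ is negative. Comparing $K$ with $K\setminus\{i\}$ shows in the same way that $\gamma_i$ is positive. Hence no $w(\gamma_i)$ is zero.

As $t\leq3$, there is a set $J$ of $t-1$ indices on which $w(\gamma_i)$ has constant sign. If this sign is negative, then $b>g(\emptyset)\geq g(J)+t-1\geq a+t-1$. If it is positive, then $b>g(K)\geq g(K\setminus J)+t-1\geq a+t-1$. This proves the upper bound.

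For the lower bound, take positive roots $\alpha,\gamma$ whose sum is a root, and choose the rightmost cells for $\alpha$, $\gamma$ and $-\alpha-\gamma$. Their total weight is $2b+a-3\geq0$, so $\kappa\geq3$.

It remains to prove $\kappa\geq t+2$ when $t=\min(b-a,c(\Phi)-2)$ is $2$ or $3$. By Lemma~\ref{lem:par} it suffices to treat $A_3,C_2,G_2$ for $t=2$ and $D_4,B_3,G_2$ for $t=3$. Choose a base of $\Phi$. Let $\beta$ be its middle node in $A_3,B_3,D_4$ and its long root in $C_2,G_2$. List the other roots of the base as $\gamma_1,\ldots,\gamma_t$, repeating the short one as needed. Up to sign, the roots are the $\gamma_i$, the $\beta+\gamma_J$ with $J\subseteq K$, and the following extra ones: $2\beta+\gamma_K$ if $t=3$, and $\beta+3\gamma_1$ and $2\beta+3\gamma_1$ if $\Phi=G_2$ and $t=2$.

We do not use this base to define positivity. Instead, define $\ell$ and a point $x$ by
\[
\ell(\gamma_i)=1,\quad \ell(\beta)=\tfrac14-t,\qquad(\gamma_i,x)=1,\quad(\beta,x)=a-1 .
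\]
The roots $\gamma_i$ and $\beta+\gamma_K$ are positive, and their values $1$ and $a+t-1$ at $x$ lie in $S$. The root $\beta$ is negative, and $a-1\in S_\beta$. The other roots $\beta+\gamma_J$, and the extra roots involving $2\beta$, are negative with value at least $a$. Finally, for $G_2$ with $t=2$, the root $\beta+3\gamma_1$ is positive with value $a+2=b$.

Hence Lemma~\ref{lem:tight} applies with $T=\{\beta,\gamma_1,\ldots,\gamma_t,\delta\}$, where $\delta=-\beta-\gamma_K$. Since a base is linearly independent, every relation with terms in $T$ consists of copies of the list $\beta,\gamma_1,\ldots,\gamma_t,\delta$. So $\kappa\geq t+2$.
\end{proof}

Now let $a<0$. If $a+b=2$, then $S$ is a single positive integer. The arrangement is a rescaled Linial arrangement, covered by Theorem~\ref{thm:trunc}. In every other case the trivial bound is attained in type $A$. The next theorem extends the five vertex example in~\cite[Example 5.6]{He}.

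\begin{theorem}\label{thm:gap}
If $a<0$ and $a+b\geq3$, then $\kappa(\mathcal A^{a,b}_{A_{n-1}})=n$ for all $n\geq3$. Consequently $\kappa\geq n$ in types $B_n$, $C_n$ and $D_n$.
\end{theorem}
\begin{proof}
The second statement follows from the first by Lemma~\ref{lem:par}, and in the first only the lower bound needs proof. For $n=3$ use the triangle from the previous proof. Write $S=\{s,\ldots,M\}$, so that $2\leq s<M$. Fix $r\geq1$, and consider the vertices
\[
P_i=(iM,\,3i),\qquad Q_i=(iM+M-1,\,3i+\eta_i)
\]
of $G_S$, where $\eta_0=\eta_r=1$ and $\eta_i=-1$ otherwise. The edges among them are the $P_iP_{i+1}$, the $Q_iQ_{i+1}$, and $P_0Q_0$ and $P_rQ_r$. Those with $0\leq i\leq r$ form a hole of length $2r+2$, and Corollary~\ref{cor:hole} settles the case of even $n$.

For $n=2r+3$ take the induced path
\[
Q_{r-1}\to\cdots\to Q_0\to P_0\to\cdots\to P_{r+1}
\]
and the position that Lemma~\ref{lem:tight} associates with it. Add the vertex $z=(rM+1,3r-1)$ and prescribe
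\[
M-1<x_{P_{r+1}}-x_z<M,\qquad s<x_z-x_{Q_{r-1}}<s+1,\qquad x_{P_r}-x_z<s,
\]
and $x_z-x_v>M$ for all other vertices $v$. This is an open position. In its digraph, define the \emph{slack} of an arc $u\to v$ as the height of $u$, minus the height of $v$, minus the weight. The weight of a cycle is the negative of its total slack. The arcs of the path and $P_{r+1}\to z$ have slack $0$, the arc $z\to Q_{r-1}$ has slack $2-s\leq0$, and all other arcs have positive slack. So closing the path through $z$ gives an ascending cycle of length $n$.

Any other ascending cycle must also use $z\to Q_{r-1}$. The only arcs into $z$ come from $Q_{r-1}$ and $P_{r+1}$, and a cycle of length two is not ascending. Hence the cycle uses $P_{r+1}\to z$, and it contains an arc $u\to v$ that jumps forward along the path by more than one step.

If $u\succ v$, this arc has weight $M$, and $u$ is higher than $v$ by more than $M$. Then $u$ is one of the $Q_i$, the heights differ by at least $2M-1$, and the slack is at least $M-1$. If $u\prec v$, the arc has weight $-s$, and the height of $v$ minus that of $u$ is less than $s$. Positive height differences on the path are $1$ or at least $M-1\geq s$, so the slack is at least $s-1$. In both cases the total slack of the cycle is positive, a contradiction.
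\end{proof}

\section{Transitive sets and cycles of length four}\label{sec:trans}

We now turn to arbitrary uniform deformations. The set $S=\{0\}$ is transitive and is covered by Theorem~\ref{thm:trunc}. From here on we assume that $M=\max_{s\in S}|s|$ is positive. The heights of adjacent vertices of $G_S$ differ by at most $M$.

\begin{definition}
A path in $G_S$ \emph{crosses} the interval $[y,y+L]$ if it has a vertex of height at most $y$ and a vertex of height at least $y+L$. A \emph{double crossing of length $L$} is a pair of disjoint paths, with no edge between them, that cross the same interval of length $L$.
\end{definition}

By choosing shortest crossing paths within the given vertex sets, we may make a double crossing \emph{reduced}: both paths are induced, and their inner vertices have heights in $(y,y+L)$.

\begin{lemma}\label{lem:cross}
If $G_S$ has arbitrarily long double crossings, then it has arbitrarily long holes.
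\end{lemma}
\begin{proof}
First, if the heights of $u$ and $v$ differ by at most $M$, then $u$ and $v$ are joined by a walk whose heights stay within $M$ of that of $v$. Indeed, write the difference of heights as a sum of elements of $\pm S$. Starting at $u$, use a positive summand when below $v$ and a negative one when above $v$, until the height of $v$ is reached. Finish by noting that two vertices of equal height have a common neighbor.

Take a reduced double crossing $P,Q$ of $[y,y+L]$ with $L$ large. Join its two lower ends by such a walk, and likewise its two upper ends. In the subgraph induced by all these vertices, the vertices of $P$ with height in $(y+2M,y+L-2M)$ have degree two. At least $L/M-5$ of them are consecutive on $P$. An edge of this stretch is used exactly once by the closed walk we have built, so it lies on a cycle of the subgraph. A shortest such cycle is chordless and contains the whole stretch.
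\end{proof}

The graph $G_S$ is invariant under translations. Call a vector of $H\times\R$ an \emph{edge vector} if it is adjacent to $0$. Call it \emph{free} if it has positive height and is not an edge vector. Every vector of height greater than $M$ is free.

\begin{lemma}\label{lem:free}
If the sum of two free vectors is an edge vector, then $G_S$ has a hole of length five or has double crossings of every length. If $H$ is not cyclic, then $G_S$ has double crossings of every length.
\end{lemma}
\begin{proof}
Choose free vectors $f,g$ such that $f+g$ is an edge vector of the greatest possible height. Then
\begin{equation}\label{eq:max}
\text{a sum of two free vectors is free if it is higher than $f+g$.}
\end{equation}

\noindent\textbf{Case 1:} $2f+g$ and $f+2g$ are both free. By \eqref{eq:max}, the vectors $f+i(f+g)$ and $g+i(f+g)$ are free for all $i\geq0$. So no edge joins the two disjoint infinite paths $\Z(f+g)$ and $f+\Z(f+g)$.

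\smallskip\noindent\textbf{Case 2:} one of them, say $2f+g$, is an edge vector. By \eqref{eq:max}, so is $2f$. Let $j\geq2$ be largest such that $if+g$ is an edge vector for all $1\leq i\leq j$, and put $z=jf+g$. Then $z+f$ is free. By \eqref{eq:max}, so is $2z=(z+f)+(j-1)f+g$. Hence $0,z,f,-f,-z$ is a hole.

\smallskip
If $H$ is not cyclic, it is dense in $\R$. An edge vector of height $M$ is then a sum of two vectors whose heights are positive and outside $\pm S$. These may serve as $f$ and $g$, and we are in Case 1.
\end{proof}

\begin{theorem}\label{thm:conv}
Let $S\subset\R$ be finite and nonempty.
\begin{enumerate}
\item We have $\kappa(A_n,S)\leq4$ for all $n$ if and only if $cS$ is a transitive set of integers for some $c\neq0$. In that case $\kappa(\Phi,S)\leq5$ for all $\Phi$.
\item We have $\kappa(A_n,S)\leq3$ for all $n$ if and only if $cS$ defines an extended Catalan or Shi arrangement for some $c\neq0$. In that case $\kappa(\Phi,S)=3$ for all $\Phi$.
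\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency and the bounds for all $\Phi$ follow from Proposition~\ref{prop:trans} and Theorems~\ref{thm:five} and~\ref{thm:trunc}.

Assume that $\kappa(A_n,S)\leq4$ for all $n$. By Corollary~\ref{cor:hole}, $G_S$ has no hole of length five or more. By Lemmas~\ref{lem:cross} and~\ref{lem:free}, sums of free vectors are free, and we may rescale so that $H=\Z$. For $d,\lambda>0$, the vector $(d,\lambda)$ is free exactly when $d\notin S$, and $(d,-\lambda)$ is free exactly when $-d\notin S$. Adding such vectors gives (T1), and gives (T2) for $s'<0$. The same holds for $-S$.

So if neither $S$ nor $-S$ is transitive, then $0\notin S$, and there are $d,d'>0$ with $d,-d'\in S$ and $-d,d'\notin S$. Put
\[
u=(0,-1),\qquad v=(0,1),\qquad z=(d,0),\qquad z'=(d',0).
\]
Then $z-u$ and $z'-v$ are edge vectors, while $z-v$ and $z'-u$ are free. If $z'-z$ were free, then $z'-v$ would be free. If $z-z'$ were free, then $z-u$ would be free. As $d\neq d'$, it follows that $z$ and $z'$ are adjacent. The vertices $u$ and $v$ are not adjacent, and they have a common neighbor $p$ of height $-M$. Now $p,u,z,z',v$ is a hole, a contradiction. This proves (1).

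Assume in addition that $\kappa(A_n,S)\leq3$ for all $n$, so that there is no hole of length four. Negating $S$ if necessary, let $M\in S$. Suppose that $0<d\in S$, and take $f=(M,\lambda)$ and $g=(d,\lambda')$ with distinct $\lambda,\lambda'>0$. The cycle $0,f,f+g,g$ has a chord and $f+g$ is free, so $f-g$ is an edge vector. Since $\lambda-\lambda'$ may have either sign, $\pm(M-d)\in S$. In particular $0\in S$.

For $0<d<M$, condition (T1) shows that $d$ or $M-d$ lies in $S$. By the previous paragraph both do, and so does $-d$. Hence $S$ is $\{-M,\ldots,M\}$ or $\{1-M,\ldots,M\}$.
\end{proof}

\section{Uniform deformations with bounded certificates}\label{sec:bounded}

We show that double crossings are the only obstruction to a bound independent of the rank. When $H=\Z$, the following finite digraph detects them.

\begin{definition}
A \emph{window} is a totally ordered set of red and blue points with integer heights in $[-M,M]$, with at most $8|S|+2$ points of each height, taken up to isomorphism. The order and the heights determine edges as in $G_S$. A window is \emph{admissible} if
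\begin{enumerate}
\item no edge joins points of different colors;
\item every point of height $0$ has exactly two neighbors;
\item in each color, an odd number of edges join a height $\leq0$ to a height $>0$.
\end{enumerate}
The digraph $\Omega_S$ has the admissible windows as vertices. It has an arc $U\to U'$, possibly a loop, if deleting the points of height $-M$ from $U$ and lowering all heights by one gives the same result as deleting the points of height $M$ from $U'$.
\end{definition}

\begin{lemma}\label{lem:count}
Let $p_0,\ldots,p_N$ be a path in $G_S$ in which each vertex is adjacent to at most $d$ vertices of the path. Then each height occurs at most $2d|S|$ times among $p_0,\ldots,p_{N-1}$.
\end{lemma}
\begin{proof}
Sort the $p_i$ of a given height according to whether $p_{i+1}\succ p_i$, and according to the height of $p_{i+1}$. This gives at most $2|S|$ classes. In a class with $p_{i+1}\succ p_i$, the largest of the successors is adjacent to every member. In the other classes the smallest successor is. So each class has at most $d$ members.
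\end{proof}

\begin{theorem}\label{thm:bounded}
For a finite set $S\subset\R$ with a nonzero element, the following are equivalent.
\begin{enumerate}
\item The numbers $\kappa(\Phi,S)$ are bounded as $\Phi$ ranges over all root systems.
\item The numbers $\kappa(A_n,S)$ are bounded.
\item The holes of $G_S$ have bounded length.
\item The double crossings of $G_S$ have bounded length.
\item The group $H$ is cyclic and, after rescaling to $H=\Z$, the finite digraph $\Omega_S$ has no directed cycle.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ follow from Corollary~\ref{cor:hole} and Lemma~\ref{lem:cross}. By Lemma~\ref{lem:free}, (4) forces $H$ to be cyclic. We may therefore assume $H=\Z$.

\smallskip\noindent$(4)\Leftrightarrow(5)$. Color the paths of a reduced double crossing of $[0,L]$ red and blue. By Lemma~\ref{lem:count} with $d=2$, there are at most $8|S|+2$ points of each height. The parts within distance $M$ of the heights $1,\ldots,L-1$ are admissible windows, and they form a walk in $\Omega_S$.

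Conversely, take a walk of length $L$ in $\Omega_S$ and center its windows at the heights $0,\ldots,L$. Two total orders that agree on the intersection of their ground sets have a common extension. So the windows can be glued, one after another, into a finite colored set of vertices of $G_S$. Each edge lies within a window, so no edge joins different colors. The edges of each color split into cycles and into paths whose ends have odd degree. These ends have heights outside $[0,L]$. By the parity condition at height $0$, one of the paths crosses $[0,L]$.

Thus arbitrarily long double crossings exist exactly when $\Omega_S$ has arbitrarily long walks, that is, a directed cycle.

\smallskip\noindent$(4)\Rightarrow(1)$. Pulling back positions along $\pi$ and using Lemma~\ref{lem:lift} gives $\kappa(\Phi,S)\leq\kappa(\widetilde\Phi,S)$. There are finitely many exceptional systems, and $A_{n-1}$ is parabolic in $D_n$. So it suffices to treat $D_n$. Suppose that there is no double crossing of length $L$, a positive integer, and consider a shortest ascending relation in $D_n$, of length $k$.

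Put $e_{-v}=-e_v$, so that the roots are the $e_v-e_u$ with $u,v\in\{\pm1,\ldots,\pm n\}$ and $u\neq\pm v$. The relation has a \emph{cyclic listing}
\[
\alpha_i=e_{v_i}-e_{v_{i-1}}\quad(1\leq i\leq k),\qquad v_k=v_0 .
\]
Indeed, as long as $v_i\neq v_0$, the partial sum $e_{v_i}-e_{v_0}$ has positive inner product with $e_{v_i}$, so some unused term contains $-e_{v_i}$. By minimality the process closes up only when all terms are used, and $v_0,\ldots,v_{k-1}$ are distinct in every cyclic listing.

Let $X_i=w(\alpha_1)+\cdots+w(\alpha_i)$ and $p_i=(X_i,\ell(e_{v_i}))$. Then $p_0,\ldots,p_{k-2}$ is a path in $G_S$, and Lemma~\ref{lem:diag} shows that
\begin{equation}\label{eq:chord}
\text{every chord $p_ip_j$ of this path satisfies $v_j=-v_i$.}
\end{equation}
Since $W\geq0$, we may rotate the listing so that all $X_i\geq0$. Let $R=X_r$ be the largest of $X_0,\ldots,X_{k-2}$. Lemma~\ref{lem:count} with $d=3$ gives $k-2\leq6|S|(R+1)$. It remains to bound $R$.

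First we claim that $W\leq4M$. Otherwise $X_{k-1}>3M$. Let $j$ and $j'$ be the first indices with $X_j>M$ and $X_{j'}>2M$. Then $2\leq j<j'\leq k-2$, and both values lie in $(M,3M]$. One of $v_j,v_{j'}$ differs from $-v_0$, so one of $\{1,\ldots,j\}$ and $\{1,\ldots,j'\}$ is a diagonal. By Lemma~\ref{lem:diag}, its open cell contains $[-M,M]$, which is impossible. In particular $X_{k-2}\leq6M$.

Now suppose that $R\geq8L+12M$. Both $p_0,\ldots,p_{r-1}$ and $p_{r+1},\ldots,p_{k-2}$ cross $[R/2,R/2+L]$, so their minimal crossing subpaths are joined by an edge. By \eqref{eq:chord} there are $i<r<j\leq k-2$ with $v_j=-v_i$, such that $X_i$ and $X_j$ are within $L+M$ of $R/2$. Reverse the order of the terms $\alpha_{i+1},\ldots,\alpha_j$. This gives a second cyclic listing, with points $p'_h$, which is unchanged outside $i\leq h\leq j$ and satisfies
\[
v'_h=-v_{i+j-h},\qquad X'_h=X_i+X_j-X_{i+j-h}\qquad(i\leq h\leq j).
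\]
Both listings have distinct entries, so $v_g\neq\pm v'_h$ for $g<i<h<j$. By \eqref{eq:chord} for the second listing, no edge joins the disjoint paths $p_0,\ldots,p_{i-1}$ and $p'_{i+1},\ldots,p'_{j-1}$.

Each of these paths contains a neighbor of $p_i$, of height at least $R/2-L-2M$. The first contains the height $0$, and the second contains the height $X_i+X_j-R\leq2L+2M$. They form a double crossing of length $R/2-3L-4M\geq L$, a contradiction. Therefore
\[
k\leq6|S|(8L+12M)+2 .\qedhere
\]
\end{proof}

\begin{example}
Boundedness does not imply transitivity. Let $S=\{\pm2,\pm3\}$. Vertices of heights $0,2,4,6,3$ form a hole, so no multiple of $S$ is transitive by Theorem~\ref{thm:conv}.

Suppose that $P,Q$ is a long double crossing, and let $y$ be the height of a vertex of $Q$ near the middle. Some edge of $P$ leads from a height $\leq y$ to a height $>y$. Neither end is adjacent to that vertex of $Q$, so the ends have heights $y-1$ and $y+1$. The same argument at height $y+1$ gives a vertex of $Q$ of height $y+2$. This vertex is adjacent to the vertex of $P$ of height $y-1$, a contradiction. Hence $\kappa(\Phi,S)$ is bounded over all root systems.
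\end{example}

\begin{remark}\label{rem:Oh}
For a set $S$ of positive integers, Oh~\cite[Section 6]{Oh} represents the hyperplane $(\alpha,x)=s$ by the point $\alpha/s$. He measures an inconsistency by the number of points on each side of an equality of sums, with the origin allowed as a point. A term of weight $\pm s$ in an ascending relation becomes $s$ copies of such a point, and clearing denominators gives a conversion in the other direction. For fixed $S$ the two measures therefore agree up to a constant factor. So Theorem~\ref{thm:bounded} also decides boundedness in his sense, although the optimal constants for the two measures may differ.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} O.~Bernardi, Deformations of the braid arrangement and trees, \emph{Adv. Math.} \textbf{335} (2018), 466--518.

\bibitem{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

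\bibitem{Ca} R.~W.~Carter, \emph{Simple Groups of Lie Type}, Wiley, London, 1972.

\bibitem{CFLW} Y.~Chen, H.~Fu, W.~Liang and S.~Wang, Level of faces for exponential sequence of arrangements, arXiv:2601.12328.

\bibitem{Ga} T.~Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{18} (1967), 25--66.

\bibitem{GP} J.~Gay and V.~Pilaud, The weak order on Weyl posets, arXiv:1804.06572.

\bibitem{He} G.~Hetyei, Labeling regions in deformations of graphical arrangements, arXiv:2312.06513. Statement numbers refer to the version with an unnumbered introduction.

\bibitem{HP} S.~Hopkins and D.~Perkinson, Bigraphical arrangements, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 709--725.

\bibitem{Oh} S.~Oh, Height one alcoved polyhedra and semiacyclic sets of roots, arXiv:2612.11959.

\bibitem{PS} A.~Postnikov and R.~P.~Stanley, Deformations of Coxeter hyperplane arrangements, \emph{J. Combin. Theory Ser. A} \textbf{91} (2000), 544--597.

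\bibitem{Sch} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, Chichester, 1986.

\bibitem{SS} D.~Scott and P.~Suppes, Foundational aspects of theories of measurement, \emph{J. Symbolic Logic} \textbf{23} (1958), 113--128.

\bibitem{Shi} J.~Y.~Shi, Sign types corresponding to an affine Weyl group, \emph{J. London Math. Soc. (2)} \textbf{35} (1987), 56--74.

\end{thebibliography}

\end{document}
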